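# Provable mitigation of the after-gate attack in quantum key distribution through delayed coincidences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superlinear detectors expose quantum key distribution (QKD) to the after-gate attack. Delayed detection in fast-gated avalanche photodiodes has been proposed as a defence, because it raises the error rate of an intercept-and-resend attack above 11%. Here we show that this test does not imply security, and we replace it with a finite-key security proof against general attacks. The receiver swaps its two detectors at random and counts coincidences between them, including delayed ones. The detectors may have any superlinearity, any efficiency mismatch and a hidden memory of any length. They enter the key length through one number, which bounds from below the chance of a coincidence when both are illuminated. Delayed detection can keep this number positive at the edge of the gate. As the coincidence rate tends to zero we recover the ideal BB84 rate and its 11% threshold, however inefficient the detectors are. An explicit attack shows that the cost we assign to coincidences is optimal up to a constant factor.

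---

Quantum key distribution (QKD) lets two users, Alice and Bob, share a key that is secret from an eavesdropper, Eve [1]. With ideal devices the BB84 protocol yields $1-2h(Q)$ secret bits per sifted bit, where $h$ is the binary entropy and $Q$ the quantum bit error rate (QBER). This is positive up to $Q\approx11\%$ [2]. Real detectors depart from the model behind this formula. Measurement-device-independent QKD [3] avoids the problem at the price of a relay, so point-to-point links need a solution of their own.

A persistent departure is superlinearity, in which several photons together are detected more readily than their individual efficiencies predict. Gated avalanche photodiodes (APDs) behave in this way at the end of the gate, which enables the faint after-gate attack [4]. Koehler-Sidki *et al.* [5] found that under GHz gating this attack leaves trapped carriers, which fire the next gate and lift the QBER above 11%. Their analysis concerns intercept-and-resend attacks with laser pulses. Zaitsev *et al.* [6] have since observed that superlinearity depends on the history of illumination and that click times depend on pulse energy. They suggested monitoring clicks of both detectors at nearby times, and noted that a security proof is still needed.

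The strongest bound we know for unrestricted superlinearity is that of Marøy *et al.* [7]. In the form given in Ref. [4], the asymptotic key per sifted bit is

$$
\eta\,[1-h(Q)]-h(Q), \tag{1}
$$

where $\eta$ is the smallest detection probability of a non-vacuum input. At $Q=2\%$ this requires $\eta>0.16$, which cannot be expected at the edge of a gate. Calibrating $\eta$ in real time does not remove the cost of low efficiency [8]. More recent proofs obtain high rates for linear detectors, or for measurements close to an ideal one [9–12]. Those that include detector memory require it to last a finite time after a registered click, and discard the rounds in that time [13,14]. Carriers trapped without a click fall outside this description.

In this work, we first give an attack on a model detector that passes the test of Ref. [5]. We then prove security against general attacks with superlinearity, mismatch and memory all present. The factor $\eta$ in Eq. (1) is replaced by a correction proportional to the observed coincidence rate.

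We build on two known ideas. The first is to swap the detectors at random, known as four-state Bob [15]. It has been analysed as a remedy for efficiency mismatch [16,17] and demonstrated at GHz rates [18]. A similar randomisation underlies detector-device-independent QKD [19,20], which fails when Eve sends many photons [21]. The second idea is that double clicks reveal multiphoton inputs. Koashi *et al.* used this for ideal threshold detectors [22], later work extended it to lossy linear ones [9,10,13], and coincidences have also served to reveal blinding [23]. Our contribution is an operator inequality that joins the two ideas without assuming a linear or memoryless response.

To see why a proof is needed, recall that an intercept-and-resend attack gives [4]

$$
Q=\frac{u}{2p_f+2u},\qquad u=2p_h-p_h^2, \tag{2}
$$

where $p_f$ and $p_h$ are the click probabilities at full and half power. Reference [5] adds the same mean delayed-click probability to $p_f$ and $p_h$ and compares the result with 11%.

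Consider a model APD in which each photon at the gate edge independently starts a small avalanche with probability $\gamma$, or fires the next gate with probability $d$. A prompt click needs two small avalanches. When Eve's basis is wrong, two given avalanches fall on the same detector with probability 1/2. Hence $u\ge p_f/2$ and $Q\ge1/6$ at every flux. The correction of Ref. [5] preserves this inequality, because $u$ has slope at least 1/2 up to $p_h=3/4$ and exceeds 1/2 beyond it. The detector therefore passes the test.

Now let Eve leave Alice's photon unmeasured and delay it to the gate edge. Alongside it, at a slightly different wavelength, she sends one photon of a pair in the state $(|00\rangle+|11\rangle)/\sqrt2$. A prompt click occurs with probability $\gamma^2/2$, and only if both photons reach the same detector. Such a click always gives Alice's bit, and Eve learns that bit by measuring her remaining photon in the announced basis.

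She blocks every second pulse, so that the delayed clicks, at most $2d$ per attacked pulse on average, fall in empty slots and give random bits. The QBER is then at most $2d/\gamma^2$, and she knows a fraction of at least $1-4d/\gamma^2$ of the sifted key. For $\gamma=0.3$ and $d=10^{-3}$ she knows over 95% of it at a QBER below 2.3%. We do not claim that the APDs of Ref. [5] have these parameters, only that the test cannot certify a detector.

We now describe a receiver whose security can be proved. The protocol has a fixed number of rounds. In each, Alice sends an ideal BB84 photon, and Bob independently chooses a basis and a secret uniform bit $r$. His analyser directs a photon with value $x$ in that basis to detector $x\oplus r$. We speak of a $Z$ round or an $X$ round when both users choose that basis, which happens with probability $p_Z$ or $p_X$.

The detection electronics either reject the round or *accept* it with a detector label $c$, in which case Bob's bit is $c\oplus r$. The round may also be *flagged*. The intended flag is that both detectors are made to fire, promptly or after a delay, although the proof allows any rule. The users announce their bases, the accepted rounds, the coincidences and the bits of the $X$ rounds. Alice's bits from accepted $Z$ rounds form the raw key.

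We assume that the analyser acts as described on all light reaching the detectors, and that its settings affect nothing else. Each round is accepted or rejected before the light of the next arrives. The detectors are phase-insensitive, meaning that their action is unchanged if the photon number at each input is measured first.

An input of $n$ photons can then be treated as $n$ qubits together with $n$ mode registers, which carry arrival time, wavelength and so on (see Appendix). Bob measures every qubit in his basis, obtaining a string $x$. The detectors receive the mode registers and the *pattern* $z=x\oplus(r,\dots,r)$, which says where each photon went. They perform an arbitrary $z$-dependent operation on the mode registers and their own memory. This operation may change from round to round, and Eve may have access to the memory between rounds. Loss common to both detectors is counted as part of the channel.

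Let $K_c(z)$ be the measurement operator for acceptance with label $c$, and $\Phi(z)$ the one for a flag. For $n\ge2$, let $\sigma(z)$ be the probability that $\min(n,3)$ distinct photons, picked at random, are not all on the same detector. Our only quantitative assumption is that there is a constant $\kappa>0$ such that, in every round and for every $n\ge2$,

$$
K_0(z)+K_1(z)\le a,\qquad \Phi(z)\ge\kappa\,\sigma(z)\,a\qquad\text{for all }z. \tag{3}
$$

Here $a$ is some positive operator, which may depend on $n$ and the round but not on $z$. Since $\sigma\le1$, it is enough that a flag has probability at least $\kappa$ whenever both detectors are illuminated. In rounds rejected because of dead time we can take $a=0$. Nothing is assumed about the response to zero photons or one.

Our main result uses four counts. Let $N_Z$ be the number of accepted $Z$ rounds, $N_E$ the number of accepted $X$ rounds with an error, and $W_Z$ and $W_X$ the numbers of flagged $Z$ and $X$ rounds. Each may be replaced by a bound computed from the announced data, lower for $N_Z$ and upper for the others, with total failure probability $\epsilon_0$. Fix in advance $0<q\le0.19$, $0<\lambda\le1$, $L>0$ and $\epsilon_{\rm PA}>0$, and put

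$$
\alpha=1+\log_2(1-q),\qquad \beta=\log_2\frac{1-q}{q},\qquad U(y)=(1+\lambda)\Big(y+\frac L\lambda\Big),
$$

$$
\bar E=\frac{p_Z}{p_X}U(N_E),\qquad
\bar\Delta=\frac1\kappa\Big[4\,U(W_Z)+\frac{3p_Z}{2p_X}U(W_X)\Big],
$$

$$
\Lambda=\alpha N_Z-\beta\,U\!\Big(\bar E+\frac\alpha\beta\bar\Delta\Big). \tag{4}
$$

Let $\ell_{\rm EC}$, fixed by the announced data, be the number of bits disclosed in error correction and verification, including the verdict.

*If Eq. (3) holds, then two-universal hashing of the raw key to*

$$
\ell=\max\big\{0,\ \lfloor\Lambda-\ell_{\rm EC}-2\log_2(1/\epsilon_{\rm PA})\rfloor\big\} \tag{5}
$$

*bits gives a key that is $\epsilon$-secret against general attacks, with $\epsilon=2\sqrt{4e^{-L}+\epsilon_0}+\epsilon_{\rm PA}$.*

Here $\epsilon$ bounds the trace distance from a uniform key of the same length that is independent of Eve. Correctness follows as usual from the verification hash. The statement also holds for phase-randomised laser pulses with intensities chosen independently of the basis, if the four counts are restricted to rounds in which Alice emitted one photon. The decoy-state method [25] bounds these counts without using any property of the receiver.

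For long keys, let $G$ be the acceptance probability and $Q$ the QBER in $Z$ rounds. Let $E$ be the probability of an accepted error in an $X$ round, and $\delta_Z,\delta_X$ the flag probabilities. We take $\lambda\to0$ slowly and $q=E/(G-\Delta)$, and use $\alpha-\beta q=1-h(q)$. With ideal error correction, the key per $Z$ round becomes

$$
R=(G-\Delta)\Big[1-h\Big(\frac{E}{G-\Delta}\Big)\Big]-G\,h(Q),\qquad
\Delta=\frac{4\delta_Z+\tfrac32\delta_X}{\kappa}, \tag{6}
$$

provided that $\Delta<G$ and $E\le0.19\,(G-\Delta)$. This has the familiar form for a key in which a part $\Delta$ is known to Eve [24]. For $E=GQ$ and vanishing flag rates it equals $G[1-2h(Q)]$, for every $\kappa>0$.

To derive the result, we first examine a single round. Let Alice prepare her photon by measuring a qubit $A$ that is maximally entangled with it. Condition on the past and on $n$. Write $g$ for the acceptance probability in a $Z$ round, $e$ for the probability of an accepted error in an $X$ round, and $f_Z,f_X$ for the flag probabilities.

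For $n=1$, the pattern $z=x\oplus r$ is uniform whatever the value of $x$. We may therefore draw $z$ first, run the detectors, and measure the qubit afterwards. Bob's bit is then $x\oplus z\oplus c$. Acceptance, the flip $z\oplus c$ and the new detector memory are all produced without reference to the basis or to $x$. A vacuum input is the same as one photon that the detectors ignore, so we include it in this case.

For $n\ge2$ the pattern can reveal the key bit, as in the attack above. We show that such rounds must be paid for with errors or flags:

$$
g\le3e+\frac{4f_Z+\tfrac32f_X}{\kappa}. \tag{7}
$$

The four probabilities are expectation values, in one and the same state, of

$$
\begin{aligned}
\hat g&=\tfrac12\sum_{r,x,c}|x\rangle\langle x|_Z\otimes K_c(z),\\
\hat f_b&=\tfrac12\sum_{r,x}|x\rangle\langle x|_b\otimes\Phi(z),\qquad b=Z,X,\\
\hat e&=\tfrac12\sum_{r,x,c}|c\oplus r\oplus1\rangle\langle c\oplus r\oplus1|^A_X\otimes|x\rangle\langle x|_X\otimes K_c(z),
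\end{aligned}
$$

with $z=x\oplus(r,\dots,r)$. Define $S_b=\sum_x\sigma(x)|x\rangle\langle x|_b$. Since $\sigma(z)=\sigma(x)$, Eq. (3) gives $\hat f_b\ge\kappa S_b\otimes a$. It is thus enough to prove

$$
\hat g\le3\hat e+\big(4S_Z+\tfrac32S_X\big)\otimes a. \tag{8}
$$

Suppose first that $n\ge3$. Then $S_b$ is the average of $1-P_b$ over all triples of qubits, where $P_b$ projects the triple onto the span of $|000\rangle_b$ and $|111\rangle_b$. The overlaps between the two $Z$ vectors and the two $X$ vectors form the matrix

$$
\frac1{2\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},
$$

which is one half of a unitary. The two ranges therefore have orthonormal bases with overlaps $\delta_{jk}/2$, and the nonzero eigenvalues of $4P_Z+\frac32P_X$ are those of

$$
\begin{pmatrix}4&\sqrt6/2\\ \sqrt6/2&3/2\end{pmatrix},
$$

namely $1$ and $9/2$. It follows that $4S_Z+\frac32S_X\ge\frac{11}2-\frac92=1$. Together with $\hat g\le1\otimes a$, this gives Eq. (8).

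Two photons need the error term, because the state $|00\rangle+|11\rangle$ never splits between the detectors in either basis. In terms of Pauli operators, $S_Z=(1-Z_1Z_2)/2$ and $S_X=(1-X_1X_2)/2$. Put

$$
K_+=\tfrac12[K_0(00)+K_1(11)],\qquad K_-=\tfrac12[K_1(00)+K_0(11)].
$$

These describe acceptance with the label of the illuminated detector and of the dark one, and $K_++K_-\le a$. Bounding the split patterns by $a$ in $\hat g$ and dropping them from $\hat e$, we obtain

$$
\begin{aligned}
\hat g&\le(1-S_Z)\otimes(K_++K_-)+S_Z\otimes a,\\
\hat e&\ge\sum_\pm\tfrac12(1-S_X)(1\mp X_AX_1)\otimes K_\pm .
\end{aligned} \tag{9}
$$

For either sign,

$$
1-S_Z\le\tfrac32(1-S_X)(1\mp X_AX_1)+3S_Z+\tfrac32S_X. \tag{10}
$$

To check this, note that the projector $S_X$ commutes with every term. Where $S_X=1$ the inequality is immediate. Where $S_X=0$ it reads $4Z_1Z_2\pm3X_AX_1\le5$. The two Pauli products anticommute, so the left-hand side squares to 25 and the inequality holds.

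We tensor Eq. (10) with $K_\pm$, add the two cases, and use Eq. (9) and $K_++K_-\le a$. This gives Eq. (8) and completes the proof of Eq. (7). Because Eq. (7) holds for every state of the light and of the memory, it can be summed over rounds without assuming that they are independent. The Appendix does this and arrives at Eq. (5).

We next show how delayed detection supplies $\kappa$. Consider detectors that respond to the arrival time and wavelength of each photon and have a classical memory, so that Eq. (3) compares ordinary probabilities. Bob accepts rounds only when both detectors are outside their dead time. Suppose that in such rounds photon $j$ independently produces a *trigger* with probability $\eta_j\ge\eta$. By a trigger we mean a carrier that ensures a click in the present gate or the next. Any other mechanism, however nonlinear, may add further clicks.

We flag a round when both detectors hold a trigger. Bob bounds the number of flags from above by counting the rounds for which both detectors click within those two gates. Taking $a=1$ shows that Eq. (3) holds with

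$$
\kappa=\eta^2, \tag{11}
$$

whatever the superlinearity.

A bound on the superlinearity can improve this. Let $P=1-\prod_j(1-\eta_j)$, and suppose that $n$ photons are accepted with probability at most $a=s_nP$ in every pattern. Let the less illuminated detector receive $m\ge1$ photons. One detector holds a trigger with probability at least $P/2$, and the other with probability at least $1-(1-\eta)^m$.

For $n\ge3$ we have $\sigma=3m(n-m)/[n(n-1)]$. Hence $\sigma\le\min(1,m/k_n)$ for all $n\ge2$, where $k_n=\max(1,n/3)$. Since $1-(1-\eta)^m$ is increasing and concave in $m$ and vanishes at zero, it is at least $\sigma\,[1-(1-\eta)^{k_n}]$. Equation (3) therefore also holds with

$$
\kappa=\inf_{n\ge2}\frac{1-(1-\eta)^{k_n}}{2s_n}. \tag{12}
$$

This is of first order in $\eta$ when $s_n$ is bounded. The growth of $k_n$ offsets superlinearity that only appears at tens of photons, which is the regime studied in Refs. [4,5].

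Without trapping, $\eta$ would be the prompt efficiency, which vanishes at the gate edge while multiphoton clicks persist. Carriers with lifetimes of several hundred picoseconds [5] can survive to the next gate of a GHz detector and keep $\eta$ positive. They no longer have to raise the QBER to any particular value.

We also ask whether a better proof could remove the penalty $\Delta$. Take two detectors that are ideal at the gate centre. At the edge, let each click promptly if it receives at least $n$ photons, and otherwise, if illuminated, fire a following idle gate with probability $\sqrt\kappa$. They satisfy Eq. (3).

In a fraction $t$ of the rounds, Eve measures in a random basis and resends $n$ photons at the edge. As $n\to\infty$ these rounds cause no errors and give $\delta_Z=\delta_X=\delta=t\kappa/2$. They contribute $t/2=\delta/\kappa$ to $G$, all of it known to her. In the remaining accepted rounds she uses the optimal single-photon attack, which leaves her an uncertainty of $1-h(Q')$ per bit at error rate $Q'$ [26].

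Her total uncertainty is then exactly the first term of Eq. (6), with $\Delta=\delta/\kappa$. Our proof gives $\Delta=5.5\,\delta/\kappa$. No analysis based on Eq. (3) and the same observed rates can lower this constant below 1.

These results suggest how to operate a fast-gated receiver. Bob should use four analyser settings, apply dead time to both detectors together, and keep recording for one gate after a click. Accidental coincidences should satisfy $\delta/G\ll\kappa$. Leaving every second round idle removes those between consecutive signals.

As an illustration, take a single-photon source with $E=GQ$, $\delta_Z=\delta_X=10^{-5}G$ and $\kappa=10^{-3}$. By Eq. (11), $\eta=3.2\%$ guarantees this $\kappa$ for any superlinearity. At $Q=2\%$, Eq. (6) gives 0.66 secret bits per sifted bit, against 0.72 for ideal detectors, and it remains positive at $Q=10\%$. For the same $\eta$, Eq. (1) gives no key once $Q$ exceeds about 0.3%.

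These parameters are assumed, not measured. The value of $\kappa$ must be established for each detector over all admitted modes and histories, and the data of Ref. [5] do not do this. A blinded detector violates Eq. (3) unless a monitor flags the affected rounds. Unlike Ref. [7], we also trust the analyser, so leakage of its settings and light arriving while it switches must be prevented separately.

In conclusion, we have shown that a high intercept-and-resend error rate does not make a superlinear detector safe, and that counting delayed coincidences behind a random swap can. The resulting finite-key proof covers general attacks and detectors with arbitrary superlinearity, mismatch and memory, subject to the single bound in Eq. (3). It reaches the ideal BB84 rate as coincidences vanish, and its penalty for coincidences is within a constant factor of the best possible.

## Appendix

We first justify treating the photons as labelled qubits. Phase insensitivity lets us measure $n$ at the entrance and the numbers $(n_0,n_1)$ at the two detectors. A pure $n$-photon state $\Psi$, possibly entangled with other systems, is symmetric under joint permutations of qubits and mode registers. For $r=0$, the outcome $(n_0,n_1)$ leaves the unnormalised state

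$$
\binom n{n_0}^{1/2}\,\langle0^{n_0}1^{n_1}|_b\,\Psi ,
$$

up to a phase. Suppose instead that we measure each qubit and sort the mode registers by detector. By symmetry, each of the $\binom n{n_0}$ strings of that weight leaves $\langle0^{n_0}1^{n_1}|_b\,\Psi$. The two procedures give the same density operator, and the same holds for $r=1$. In Eq. (3) the detector operators are regarded as acting on all $n$ mode registers, and any extension from the physically occupied subspace may be used.

We next recall a standard concentration bound. Let $Y_i\in[0,1]$ have conditional means $y_i$ given the past, and put $S=\sum_iY_i$ and $M=\sum_iy_i$. By convexity, the conditional mean of $e^{\theta Y_i}$ is at most $\exp[(e^\theta-1)y_i]$. Hence $\exp[\theta S-(e^\theta-1)M]$ has mean at most 1. We apply Markov's inequality at $\theta=\pm\lambda$, and use $e^\lambda-1\le\lambda(1+\lambda)$ and $1-e^{-\lambda}\ge\lambda/(1+\lambda)$. Each of

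$$
S\le U(M),\qquad M\le U(S) \tag{13}
$$

then fails with probability at most $e^{-L}$.

The rest follows the phase-error method [27,28]. Call an accepted $Z$ round *clean* if $n\le1$. Let $N_1$ be the number of clean rounds and $N_2$ the number of other accepted $Z$ rounds. As shown in the main text, Bob's qubit in a clean round can be left unmeasured until error correction, and so can Alice's. Neither the announcements nor the state of Eve and the detectors is changed.

Imagine measuring both qubits in the $X$ basis instead. We record a *phase error* if Alice's outcome differs from $x\oplus z\oplus c$, and write $N_{\rm ph}$ for the number of these. No later round acts on these qubits, so the measurement may be made at once. For $n\le1$ a $Z$ round then consists of the same operations as an $X$ round, and produces a phase error with probability $e$.

Set $Y_i=1$ if round $i$ has a phase error, $Y_i=\alpha/\beta$ if it is an accepted $Z$ round with $n\ge2$, and $Y_i=0$ otherwise. For $q\le0.19$ we have $8q(1-q)^2\le1$, which is equivalent to $\beta\ge3\alpha$. Condition on all earlier outcomes and on the present $n$. The present basis choices are independent of these, so

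$$
y_i\le p_Z\Big[e_i+\frac\alpha\beta\,\frac{4f_{Z,i}+\tfrac32f_{X,i}}\kappa\Big]. \tag{14}
$$

For $n\le1$ this follows from the previous paragraph, and for $n\ge2$ from Eq. (7).

The second bound in Eq. (13), applied to the errors and to the two kinds of flag, gives

$$
p_X\sum_ie_i\le U(N_E),\qquad p_Z\sum_if_{Z,i}\le U(W_Z),\qquad p_X\sum_if_{X,i}\le U(W_X).
$$

Hence $\sum_iy_i\le\bar E+\alpha\bar\Delta/\beta$. The first bound then gives $N_{\rm ph}+\alpha N_2/\beta\le U(\bar E+\alpha\bar\Delta/\beta)$. Since $N_1+N_2\ge N_Z$, we conclude that

$$
\alpha N_1-\beta N_{\rm ph}\ge\Lambda, \tag{15}
$$

except with probability $\epsilon_1=4e^{-L}+\epsilon_0$. For laser pulses we also condition on Alice's photon number, and count a round in any of these sums only if that number is one. The argument is otherwise unchanged.

It remains to convert Eq. (15) into secrecy. Let $\omega$ consist of the announcements made before error correction, the positions of the clean rounds and their flips $z\oplus c$. We give $\omega$ to Eve. It fixes $N_1$, $\Lambda$ and $\ell$. Let $T_\omega$ be the set of phase-error strings $v\in\{0,1\}^{N_1}$ whose weight $|v|$ satisfies Eq. (15). The identity

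$$
\sum_v2^{\alpha N_1-\beta|v|}=2^{N_1}\sum_vq^{|v|}(1-q)^{N_1-|v|}=2^{N_1}
$$

shows that $|T_\omega|\le2^{N_1-\Lambda}$.

Purify the state of the clean qubits, conditioned on $\omega$, with a system $\mathcal R$ that includes Eve and the other raw key bits. Let $\epsilon_\omega$ be the probability that $v\notin T_\omega$, so that the mean of $\epsilon_\omega$ is at most $\epsilon_1$. If $\epsilon_\omega=1$ the bound below is trivial. Otherwise, projecting onto $v\in T_\omega$ and normalising gives a pure state at trace distance $\sqrt{\epsilon_\omega}$ from the true one.

In the projected state, Bob's $X$ outcomes leave at most $|T_\omega|$ possibilities for Alice's, so $H_{\max}(X_A|B)\le N_1-\Lambda$. The uncertainty relation for $N_1$ qubits [28],

$$
H_{\min}(Z_A|\mathcal R)+H_{\max}(X_A|B)\ge N_1,
$$

gives $H_{\min}(Z_A|\mathcal R)\ge\Lambda$. The whole raw key therefore has min-entropy at least $\Lambda$ given Eve. Disclosing $\ell_{\rm EC}$ classical bits lowers this by at most $\ell_{\rm EC}$.

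The leftover hash lemma [29] states that two-universal hashing of a string with conditional min-entropy $H$ to $\ell$ bits leaves it within trace distance $\frac12 2^{-(H-\ell)/2}$ of an ideal key. For $\ell>0$, Eq. (5) makes this at most $\epsilon_{\rm PA}$, and an empty key is trivially secret. Discarding the key when verification fails cannot increase the distance.

Returning from the projected state to the true one adds at most $2\sqrt{\epsilon_\omega}$, by the triangle inequality. Averaging over $\omega$ and using the concavity of the square root gives $\epsilon=2\sqrt{\epsilon_1}+\epsilon_{\rm PA}$, as claimed.

---

[1] C. H. Bennett and G. Brassard, Theor. Comput. Sci. **560**, 7 (2014).

[2] P. W. Shor and J. Preskill, Phys. Rev. Lett. **85**, 441 (2000).

[3] H.-K. Lo, M. Curty, and B. Qi, Phys. Rev. Lett. **108**, 130503 (2012).

[4] L. Lydersen *et al.*, Superlinear threshold detectors in quantum cryptography, Phys. Rev. A **84**, 032320 (2011).

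[5] A. Koehler-Sidki *et al.*, Intrinsic mitigation of the after-gate attack in quantum key distribution through fast-gated delayed detection, arXiv:1908.10643 (2019).

[6] K. Zaitsev, V. Bizin, D. Kuzmin, and V. Makarov, Energy–time attack on detectors in quantum key distribution, arXiv:2603.07538 (2026).

[7] Ø. Marøy, L. Lydersen, and J. Skaar, Security of quantum key distribution with arbitrary individual imperfections, Phys. Rev. A **82**, 032337 (2010).

[8] Ø. Marøy, V. Makarov, and J. Skaar, Secure detection in quantum key distribution by real-time calibration of receiver, arXiv:1611.07638 (2016).

[9] Y. Zhang, P. J. Coles, A. Winick, J. Lin, and N. Lütkenhaus, Security proof of practical quantum key distribution with detection-efficiency mismatch, arXiv:2004.04383 (2020).

[10] A. Trushechkin, Security of quantum key distribution with detection-efficiency mismatch in the multiphoton case, Quantum **6**, 771 (2022).

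[11] D. Tupkary, S. Nahar, P. Sinha, and N. Lütkenhaus, Phase error rate estimation in QKD with imperfect detectors, arXiv:2408.17349 (2024).

[12] J. Wiesemann, J. Burniston, D. Tupkary, and N. Lütkenhaus, Security framework for practical quantum key distribution with imperfect devices, arXiv:2609.15790 (2026).

[13] Z. Wang, D. Tupkary, and S. Nahar, Phase error estimation for passive detection setups with imperfections and memory effects, arXiv:2508.21486 (2025).

[14] D. Tupkary and A. Arqand, MEAT with source and detector correlations, arXiv:2611.10817 (2026).

[15] V. Makarov, A. Anisimov, and J. Skaar, Phys. Rev. A **74**, 022313 (2006).

[16] C.-H. F. Fung, K. Tamaki, B. Qi, H.-K. Lo, and X. Ma, Quantum Inf. Comput. **9**, 131 (2009).

[17] Á. Navarrete *et al.*, Phase-error estimation for quantum key distribution with leaky receivers, arXiv:2608.09674 (2026).

[18] B. J. Taylor *et al.*, Phys. Rev. Applied **25**, 054029 (2026).

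[19] C. C. W. Lim *et al.*, Appl. Phys. Lett. **105**, 221112 (2014).

[20] P. González *et al.*, Phys. Rev. A **92**, 022337 (2015).

[21] S. Sajeed *et al.*, Phys. Rev. Lett. **117**, 250505 (2016).

[22] M. Koashi, Y. Adachi, T. Yamamoto, and N. Imoto, Security of entanglement-based quantum key distribution with practical detectors, arXiv:0804.0891 (2008).

[23] G. Gras, D. Rusca, H. Zbinden, and F. Bussières, Phys. Rev. Applied **15**, 034052 (2021).

[24] D. Gottesman, H.-K. Lo, N. Lütkenhaus, and J. Preskill, Quantum Inf. Comput. **4**, 325 (2004).

[25] C. C. W. Lim, M. Curty, N. Walenta, F. Xu, and H. Zbinden, Phys. Rev. A **89**, 022307 (2014).

[26] V. Scarani *et al.*, Rev. Mod. Phys. **81**, 1301 (2009).

[27] M. Koashi, New J. Phys. **11**, 045018 (2009).

[28] M. Tomamichel and R. Renner, Phys. Rev. Lett. **106**, 110506 (2011).

[29] M. Tomamichel, C. Schaffner, A. Smith, and R. Renner, IEEE Trans. Inf. Theory **57**, 5524 (2011).
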